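\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
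\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{$\Theta$-stratifications of the stack of all complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every numerical Bridgeland stability condition with the support property on a smooth and proper dg category defines a $\Theta$-stratification of the higher derived stack of all objects of the category. This answers a question of Halpern-Leistner for smooth projective varieties. No rationality, generic flatness or boundedness hypothesis is needed, and the characteristic is arbitrary. The strata are ordered by an extension of Shatz's order on polygons to arbitrary complexes. We also characterize the Harder--Narasimhan filtration of a complex, together with canonical weights, as the unique solution of an optimization problem.
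\end{abstract}

\maketitle

A $\Theta$-stratification, in the sense of \cite{HL}, decomposes a moduli stack into locally closed pieces on which every point carries a canonical filtration. The model is the stratification of the stack of vector bundles on a curve by Harder--Narasimhan (HN) type. A Bridgeland stability condition \cite{Br} gives an HN filtration to every object of a derived category, so one expects it to give a $\Theta$-stratification as well.

The main application in \cite{HL} establishes part of this expectation. For a projective scheme $X$, \cite[Thm.~6.5.3]{HL} stratifies the stack of torsion-free objects in the heart of a stability condition on $D^b(X)$, under three hypotheses: the central charge is rational, the heart satisfies generic flatness, and certain quotients of each object form a bounded family. The remarks after that theorem ask what can be done for torsion objects and for irrational central charges, and whether there is a similar structure on the higher derived stack of \emph{all} complexes.

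That last stack behaves quite differently from the stack of objects in a heart. It is not a $1$-stack, a filtration over the generic point of a curve can extend in many ways, and even the zero object has non-trivial degenerations.

\begin{ex}\label{ex:vect}
Consider complexes of vector spaces. The family $[k\xrightarrow{t}k]$ degenerates $0$ to $k\oplus k[1]$. The HN filtration is the filtration by cohomological truncations, and the strata are the loci where all Betti numbers are constant. Under specialization the Betti numbers satisfy the strong Morse inequalities.
\end{ex}

We show that every stability condition gives a structure that combines this example with the example of bundles on a curve. We use the following definition, which is \cite[Defn.~2.1.1, 2.1.2]{HL} read in derived algebraic geometry. Write $\Theta=\mathbb A^1/\mathbb G_m$ and $\Filt(\fX)=\operatorname{Map}(\Theta,\fX)$, and let $\ev_1:\Filt(\fX)\to\fX$ be evaluation at $1$.

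\begin{defn}
A \emph{$\Theta$-stratum} in a derived stack $\fX$ is an open and closed substack $\fS\subset\Filt(\fX)$ on which $\ev_1$ is a closed immersion. A \emph{$\Theta$-stratification}, indexed by a well-ordered set $\Gamma$, is an increasing open cover $\{\fX_{\le c}\}_{c\in\Gamma}$ together with a $\Theta$-stratum $\fS_c$ in each $\fX_{\le c}$ whose complement is $\bigcup_{c'<c}\fX_{\le c'}$.
\end{defn}

Let $\cC$ be a smooth and proper dg category over an algebraically closed field $k$, such as $D^b(X)$ for a smooth projective variety $X$ or an admissible subcategory of it. Let $\cM$ be the derived stack of all objects of $\cC$ constructed by To\"en and Vaqui\'e \cite{TV}. Let $\sigma=(Z,\cP)$ be a numerical stability condition on $\cC$ that has the support property with respect to $v:K_0(\cC)\to\Lambda$.

Suppose that $E\in\cC$ has HN factors $A_1,\dots,A_n$ of phases $\phi_1>\dots>\phi_n$. The \emph{type} of $E$ is the sequence $\tau=((\phi_j,v(A_j)))_j$. Its \emph{mass} and its \emph{support function} are
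\[
m(E)=\sum_j|Z(A_j)|,\qquad
h_E(a)=\sum_{\phi_j>a}|Z(A_j)|\sin\pi(\phi_j-a)\quad(a\in\bR).
\]
Both depend only on the type, so we also write $m(\tau)$ and $h_\tau$. For types with the same total class, we write $\tau<\tau'$ if $h_\tau\le h_{\tau'}$ and $h_\tau\ne h_{\tau'}$. For objects of the heart, $h_E|_{[0,1]}$ is the support function of the HN polygon, and this is Shatz's order \cite{Sh}. In Example~\ref{ex:vect} it is the order given by the Morse inequalities.

\begin{thmx}\label{thm:A}
For every $\cC$ and $\sigma$ as above, the following hold.
\begin{enumerate}
\item The objects of mass at most $c$ form an open substack $\cM_{\le c}\subset\cM$, as do the semistable objects of a given phase and class. A family over a scheme of finite type contains objects of only finitely many types.
\item Let $\fS_\tau$ be the derived stack of HN filtrations of type $\tau$. Forgetting the filtration is a closed immersion $\fS_\tau\to\cM_{\le m(\tau)}$. The closure of $\fS_\tau$ in $\cM$ lies in $\fS_\tau\cup\bigcup_{\tau'>\tau}\fS_{\tau'}$.
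\item The substacks $\cM_{\le c}$ and $\fS_c=\bigsqcup_{m(\tau)=c}\fS_\tau$ form a $\Theta$-stratification of $\cM$.
\end{enumerate}
\end{thmx}

The stratification restricts to the heart and to its torsion-free part (Corollary~\ref{cor:heart}). Thus, when $X$ is smooth, the HN strata of \cite[Thm.~6.5.3]{HL} form a $\Theta$-stratification without any of the three hypotheses above.

In \cite{HL}, HN filtrations arise as maximizers of a numerical invariant. Our second result gives such a description for complexes. A \emph{weighted filtration} $f$ of $E$ is a diagram $0=F_0\to\dots\to F_n=E$ with non-zero cones $A_j=F_j/F_{j-1}$, together with real weights $w_1>\dots>w_n$. We put
\[
\mu(f)=\sum_j\Re\bigl(e^{-i\pi w_j}Z(A_j)\bigr).
\]
We call $f$ \emph{admissible} if, for each $j$, all HN phases of $A_j$ lie in $(w_j-1,w_j+1)$.

\begin{thmx}\label{thm:B}
Every admissible weighted filtration $f$ of $E$ satisfies $\mu(f)\le m(E)$. Equality holds if and only if $f$ is the HN filtration, weighted by its phases.
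\end{thmx}

Admissibility is an open condition (Corollary~\ref{cor:phases}), and $\mu$ is locally constant in families with fixed weights. A filtration in the heart with weights in $(0,1]$ is always admissible, so Theorem~\ref{thm:B} assigns canonical real weights to torsion objects too. The constant $1$ in the definition of admissibility is optimal (Remark~\ref{rem:sharp}).

These results concern linear moduli problems only: we do not prove an existence theorem for $\Theta$-stratifications of general higher stacks. We also make no claim that the strata are quasi-compact.

\subsection{Properness without Quot spaces}

The classical proof that an HN stratum is closed uses the properness of a Quot scheme, and this is where boundedness enters. We use the freedom to deform $\sigma$ instead.

Given a family over a curve and a phase $a$, we truncate the family using a nearby rational stability condition. The failure of this truncation to commute with restriction to the special point is measured by an object $N$ of the nearby heart. The class $v(N)$ does not depend on the nearby stability condition, so $\Im W(v(N))\ge0$ for all central charges $W$ in a neighborhood of $e^{-i\pi a}Z$. At $W=e^{-i\pi a}Z$, this number is the jump of the support function at $a$. If the jump vanishes, then a linear function of $W$ has a local minimum. This forces $v(N)=0$, and hence $N=0$.

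\subsection{Earlier work}

For coherent sheaves, the semicontinuity of HN polygons is due to Shatz \cite{Sh}, and the scheme structure on the strata to Nitsure \cite{Ni}. The closest result for stability conditions is \cite[Thm.~6.5.3]{HL}. Derived $\Theta$-strata in $1$-stacks are studied in \cite{HL2}.

Our main tool is the constant family of $t$-structures of Abramovich and Polishchuk \cite{AP,Po}. The lemmas of Section~\ref{s:t} are versions of their results for a smooth and proper category, and we include proofs in that setting. Openness of semistability has been obtained together with boundedness for particular stability conditions \cite{To,PT}, and under a mass-Hom bound \cite{HLR}. In \cite{BLMNPS}, openness and the existence of HN structures over curves are axioms of a stability condition in families. The relation between mass and HN polygons is used in \cite{Ba,Ik}; see \cite{HLR2} for a recent study of mass and phase functions.

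\subsection{Summary of contents}

Section~\ref{s:filt} concerns a single object and contains the proof of Theorem~\ref{thm:B}. Section~\ref{s:t} treats $t$-structures in families. The core of the paper is Section~\ref{s:HN}, which constructs HN filtrations generically and studies their specialization. Theorem~\ref{thm:A} and its applications are in Section~\ref{s:strat}.

\subsection{Context}

We write $\cC=\Perf(B)$ for a smooth and proper dg algebra $B$. This category has a Serre functor. For a commutative $k$-algebra $R$, possibly derived, put $\cD_R=D(B\otimes R)$ and $\cC_R=\Perf(B\otimes R)$. A \emph{family} over $T=\Spec R$ is an object $E\in\cC_R$, and $E_t$ is its derived fiber at $t$. Unless we say otherwise, $R$ is an ordinary finitely generated $k$-algebra and all points are closed. We use two results of To\"en and Vaqui\'e.
\begin{enumerate}
\item[(T1)] An object of $\cD_R$ lies in $\cC_R$ if and only if its underlying complex of $R$-modules is perfect \cite[Lem.~2.8]{TV}. Hence $\RHom$ between two families is perfect over $R$, and it commutes with base change.
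\item[(T2)] The functor $\cM$ that sends a derived $k$-algebra $R$ to the space of objects of $\cC_R$ is a locally geometric derived stack, locally of finite presentation \cite[Thm.~3.6]{TV}.
\end{enumerate}
In particular, a class of objects of $\cC$ defines an open substack of $\cM$ if it cuts out an open subset of $T(k)$ for every family. A morphism of locally geometric derived stacks is a closed immersion if and only if its classical truncation is one.

The group $\Lambda$ is free of finite rank, and $v$ is a surjection that factors through the numerical Grothendieck group. By (T1), the class $v(E_t)$ is locally constant in a family. The support property says that $\|v(A)\|\le C|Z(A)|$ for some constant $C$ and all semistable $A$. Thus only finitely many classes of semistable objects have $|Z|$ below a given bound. It follows that the set $\Gamma$ of all masses meets each bounded interval in a finite set, and so is well-ordered.

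For an interval $I$, we write $\cP(I)$ for the objects whose HN phases lie in $I$. Cutting the HN filtration at $a$ gives a triangle $E_{>a}\to E\to E_{\le a}$. The largest and smallest phases of $E\neq0$ are $\phi^\pm(E)$. We use Bridgeland's deformation theorem \cite[Thm.~1.2]{Br}, \cite{Ba} in the following form.
\begin{enumerate}
\item[(D)] For every $\epsilon>0$, each $W\in\Hom(\Lambda,\bC)$ close enough to $Z$ is the central charge of a stability condition whose functions $\phi^\pm$ differ from those of $\sigma$ by less than $\epsilon$.
\end{enumerate}

\section{Weighted filtrations}\label{s:filt}

In this section we express $\mu$ as an integral and deduce Theorem~\ref{thm:B}. We then record three lemmas for later use.

\subsection{The variational principle}

For $a\in\bR$, put $\rho_a(E)=\Im(e^{-i\pi a}Z(E))$. This function is additive on triangles. It is non-negative on the heart $\cP((a,a+1])$, and there it vanishes exactly on $\cP(a+1)$. For a weighted filtration $f$ of $E$, define
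\[
h_f(a)=\sum_{w_j>a}\rho_a(A_j).
\]
If $f$ is the HN filtration weighted by its phases, then $h_f(a)=\rho_a(E_{>a})=h_E(a)$ and $\mu(f)=m(E)$. Note that $h_E$ is continuous.

\begin{lem}\label{lem:integral}
If $f$ and $f'$ are weighted filtrations of objects with the same central charge, then
\[
\mu(f)-\mu(f')=\pi\int_\bR\bigl(h_f(a)-h_{f'}(a)\bigr)\,da .
\]
In particular, $\tau<\tau'$ implies $m(\tau)<m(\tau')$.
\end{lem}

\begin{proof}
The derivative of $\Re(e^{-i\pi a}z)$ with respect to $a$ is $\pi\Im(e^{-i\pi a}z)$. So for $b$ smaller than all the weights,
\[
\pi\int_b^\infty h_f(a)\,da=\mu(f)-\Re\bigl(e^{-i\pi b}Z(E)\bigr).
\]
Subtract the same formula for $f'$, and observe that $h_f=h_{f'}$ on $(-\infty,b]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $a$. Let $F$ be the step of $f$ whose factors are those of weight greater than $a$, and let $G=E/F$. Take cohomology with respect to the $t$-structure with heart $\cP((a,a+1])$. Admissibility gives $F\in\cP(>a-1)$ and $G\in\cP(\le a+1)$. In other words, $H^p(F)=0$ for $p>1$ and $H^p(G)=0$ for $p<0$. Hence $H^p(F)\to H^p(E)$ is an isomorphism for $p<0$ and is injective for $p=0$. Since $h_E(a)=\sum_{p\le0}(-1)^p\rho_a(H^p(E))$ and $h_f(a)=\rho_a(F)$, we obtain
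\begin{equation}\label{eq:defect}
h_E(a)-h_f(a)=\rho_a\bigl(H^0(E)/H^0(F)\bigr)+\rho_a\bigl(H^1(F)\bigr)\ge0 .
\end{equation}
Lemma~\ref{lem:integral} now gives $\mu(f)\le m(E)$.

Suppose that equality holds. The function \eqref{eq:defect} is continuous away from the weights, so it vanishes there. The phases of semistable objects form a countable set. If $a$ is neither such a phase nor a weight, then $\cP(a+1)=0$, so both objects on the right of \eqref{eq:defect} vanish and $F=E_{>a}$. Applying this to values $a'<w_j<a$ close to $w_j$ shows that $A_j\in\cP((a',a])$. Therefore $A_j\in\cP(w_j)$ for every $j$. The converse is clear.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $A$ be semistable of phase $\phi$, and let $0<\eta<1$. Give the filtration $0\to A\to0$ of the zero object the weights $\phi+1+\eta$ and $\phi+1$. Then $\mu=|Z(A)|(1-\cos\pi\eta)>0$. Taking direct sums with copies of this filtration shows that $\mu$ becomes unbounded on every object if the constant $1$ in the definition of admissibility is increased.
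\end{rem}

\subsection{Approximate truncations}

\begin{lem}\label{lem:mass}
If $E$ is an iterated extension of $E_1,\dots,E_r$, then $m(E)\le2\sum_j m(E_j)$.
\end{lem}

\begin{proof}
Let $r_a(E)=\sum_p\rho_a(H^p(E))$, with cohomology taken in $\cP((a,a+1])$. The long exact sequence shows that $r_a$ is subadditive on triangles. In terms of the HN factors, $r_a(E)=\sum_j|Z(A_j)|\,|\sin\pi(\phi_j-a)|$. Hence $m\le r_0+r_{1/2}\le2m$.
\end{proof}

The factor $2$ can be removed \cite{Ik}, but we will not need this.

\begin{lem}\label{lem:gap}
Let $0<\epsilon\le1/2$, and suppose that $E$ has no HN phase in $[a-\epsilon,a+\epsilon]$. If $E'\to E\to E''$ is a triangle with $E'\in\cP(>a-\epsilon)$ and $E''\in\cP(<a+\epsilon)$, then $E'\cong E_{>a}$ and $E''\cong E_{\le a}$.
\end{lem}

\begin{proof}
We have $\Hom(E',E_{\le a})=0=\Hom(E_{>a},E'')$, so there are maps $E'\to E_{>a}$ and $E_{>a}\to E'$ over $E$. Both composites are the identity, because $\Hom(E',E''[-1])=0=\Hom(E_{>a},E_{\le a}[-1])$.
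\end{proof}

\begin{lem}\label{lem:approx}
For $a\in\bR$ and $\epsilon>0$, there is an open neighborhood $U$ of $e^{-i\pi a}Z$ in $\Hom(\Lambda,\bC)$ with the following property. Every $W\in U$ with values in $\bQ[i]$ is a stability function on the heart of a bounded $t$-structure on $\cC$, whose heart is noetherian and which satisfies
\[
\cP(\ge a+\epsilon)\subset\cC^{\le0}\subset\cP(>a-\epsilon),\qquad
\cP(\le a-\epsilon)\subset\cC^{\ge1}\subset\cP(<a+\epsilon).
\]
\end{lem}

\begin{proof}
Apply (D) to the rotated stability condition $(e^{-i\pi a}Z,\cP(\bullet+a))$ to obtain $(W,\cQ)$, and put $\cC^{\le0}=\cQ(>0)$. The inclusions are immediate.

We recall why the heart is noetherian \cite[Prop.~5.0.1]{AP}. The image of $W$ is contained in $\frac1N\bZ[i]$ for some $N$. So along a chain $A_1\subset A_2\subset\dots\subset A$, the numbers $\Im W(A_j)$ stabilize. After dividing by one of the $A_j$, we may assume that they vanish. Then every $A_j$ lies in the HN factor $A'\subset A$ of phase $1$. The increasing sequence $|W(A_j)|\le|W(A')|$ stabilizes, and hence so does the chain.
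\end{proof}

\section{Noetherian $t$-structures in families}\label{s:t}

In this section we fix a bounded $t$-structure on $\cC$ with noetherian heart $\cA$, and extend it to families following \cite{AP,Po}. The consequence we need for $\sigma$ is that the extreme phases are semicontinuous (Corollary~\ref{cor:phases}).

\subsection{The constant family}

The $t$-structure extends to $\cD_k=\Ind(\cC)$, compatibly with filtered colimits and with heart $\Ind(\cA)$ \cite[Prop.~2.13]{AGH}. Objects of $\cA$ are noetherian in $\Ind(\cA)$, and every object of $\Ind(\cA)$ is the union of its subobjects in $\cA$.

The category $\cD_R$ consists of modules over the $t$-exact monad $(-)\otimes_kR$ on $\cD_k$. It therefore has a $t$-structure that is detected in $\cD_k$. Its heart $\cA_R$ consists of objects of $\Ind(\cA)$ with an action of $R$. Derived tensor product with an $R$-module is right $t$-exact, and it is $t$-exact if the module is flat.

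\begin{lem}\label{lem:coherent}
Let $R$ be a finitely generated $k$-algebra.
\begin{enumerate}
\item An object of $\cA_R$ is noetherian if and only if it is a quotient of $A\otimes R$ for some $A\in\cA$.
\item Every $E\in\cC_R$ is bounded and has noetherian cohomology objects.
\item If $M\in\cA_R$ is noetherian, then its underlying complex $\RHom(B,M)$ has bounded, finitely generated cohomology over $R$.
\item If $R$ is smooth, then the truncation functors preserve $\cC_R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every object of $\cA_R$ is a directed union of images of objects $A\otimes R$, which gives one implication. The other is Hilbert's basis theorem, with its usual proof. Namely, let $M\in\cA_R$ be noetherian. To a subobject $N\subset M[x]$ in $\cA_{R[x]}$, attach the subobjects $N_j\subset M$ of leading coefficients in degree $j$. These increase with $j$, and two nested subobjects with the same $N_j$ for all $j$ are equal. Hence $M[x]$ is noetherian. Now present $R$ as a quotient of a polynomial ring.

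(2) The objects with these properties form a thick subcategory, and by (1) it contains $B\otimes R$.

(3) The object $B$ and its image under the Serre functor are bounded. So there is an $n$ such that $\Ext^p(B,A)=0$ for $|p|>n$ and all $A\in\cA$. Since $B$ is compact, the same holds for all $A\in\Ind(\cA)$. By (1) there is an exact sequence $0\to M'\to A\otimes R\to M\to0$ with $M'$ noetherian. It gives exact sequences
\[
\Ext^p(B,A)\otimes R\to\Ext^p(B,M)\to\Ext^{p+1}(B,M').
\]
Finite generation follows by descending induction on $p$, for all $M$ at once.

(4) Since $R$ is regular, this follows from (2), (3) and (T1).
\end{proof}

\subsection{Restriction to fibers}

\begin{lem}\label{lem:open}
For $E\in\cC_R$, the set of points $t$ with $E_t\in\cC^{\le0}$ is open.
\end{lem}

\begin{proof}
Let $t$ be such a point, with maximal ideal $\fm$. Suppose that the top cohomology object $M=H^p(E)$ has $p>0$. It suffices to show that $M$ vanishes near $t$. By right exactness, $M/\fm M=H^p(E_t)=0$.

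We claim that $N=\fm N$ for every subobject $N\subset M^{\oplus r}$. By Lemma~\ref{lem:coherent}(1), the object $\bigoplus_{j\ge0}\fm^jM^{\oplus r}=\bigoplus_{j\ge0}M^{\oplus r}$ is noetherian over the Rees algebra $\bigoplus_j\fm^j$. So its graded subobject $\bigoplus_jN$ is generated in degrees at most $j_0$ for some $j_0$. In degree $j_0+1$ this gives the claim. The same equality then holds for every subquotient of $M^{\oplus r}$.

Let $K$ be the Koszul complex on a set of generators of $\fm$. The cohomology objects of the bounded object $M\otimes_RK$ are subquotients of sums of copies of $M$, and they are killed by $\fm$. Hence $M\otimes_RK=0$. Lemma~\ref{lem:coherent}(3) and Nakayama's lemma now show that the underlying complex of $M$ vanishes near $t$.
\end{proof}

\begin{lem}\label{lem:one}
Let $R$ be a smooth domain and let $E\in\cC_R\cap\cD_R^{\ge1}$. Then $E_t\in\cC^{\ge1}$ for at least one point $t$.
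\end{lem}

\begin{proof}
We use induction on $\dim R$, the case $R=k$ being trivial. Since $H^p(E)$ is noetherian, its $R$-torsion subobject is killed by a single non-zero element of $R$. After localizing, we may therefore assume that every non-zero element of $R$ acts injectively on every $H^p(E)$. After localizing further, there is a $g\ne0$ such that $R/g$ is a smooth domain. The restriction of $E$ to $R/g$ is the cone of $g:E\to E$. Its cohomology objects are $H^p(E)/gH^p(E)$, so it lies in $\cD_{R/g}^{\ge1}$, and the inductive hypothesis applies.
\end{proof}

We now return to $\sigma$.

\begin{cor}\label{cor:phases}
For a family $E$ and $a\in\bR$, the conditions $E_t\in\cP(>a)$ and $E_t\in\cP(<a)$ are both open.
\end{cor}

\begin{proof}
If $E_t\in\cP(>a)$, then Lemma~\ref{lem:approx} gives a noetherian $t$-structure with $E_t\in\cC^{\le0}\subset\cP(>a)$. The first assertion follows from Lemma~\ref{lem:open}.

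For the second, note that $\cC^{\rm op}=\Perf(B^{\rm op})$ is smooth and proper. It carries the numerical stability condition $(\overline Z,\ \phi\mapsto\cP(-\phi))$, which has the support property. Duality of perfect modules identifies $(\cC_R)^{\rm op}$ with $(\cC^{\rm op})_R$, compatibly with base change. So we can apply the first assertion to $\cC^{\rm op}$.
\end{proof}

\begin{cor}\label{cor:cut}
Let $E$ be a family over a smooth integral affine scheme $T$, and let $a\in\bR$ and $\epsilon>0$. After shrinking $T$, there is a triangle of families $E'\to E\to E''$ with $E'_t\in\cP(>a-\epsilon)$ and $E''_t\in\cP(<a+\epsilon)$ for all $t$.
\end{cor}

\begin{proof}
Choose a $t$-structure as in Lemma~\ref{lem:approx}, and let $E'$ and $E''$ be the truncations of $E$ in degrees $\le0$ and $\ge1$. They are families by Lemma~\ref{lem:coherent}(4). The condition on $E'_t$ holds everywhere by right exactness. The condition on $E''_t$ holds at one point by Lemma~\ref{lem:one}, and hence on a non-empty open set by Corollary~\ref{cor:phases}.
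\end{proof}

\section{Harder--Narasimhan filtrations in families}\label{s:HN}

A \emph{relative HN filtration of type $\tau$} of $E\in\cC_R$ is a diagram $0=F_0\to\dots\to F_n=E$ in $\cC_R$ whose fiber at every point is an HN filtration of type $\tau$. We show that such a filtration exists over a dense open set, and that it extends across a point of a curve exactly when the mass does not jump.

\subsection{Generic existence}

\begin{prop}\label{prop:generic}
A family $E$ over a smooth integral affine scheme $T$ has a relative HN filtration over a non-empty open subset.
\end{prop}

\begin{proof}
We shrink $T$ freely. By Corollary~\ref{cor:phases}, we may assume that all fibers lie in $\cP([b,c])$ for some $b\le c$.

\medskip
\noindent\emph{The mass of the fibers is bounded.}
If $c-b>1/2$, apply Corollary~\ref{cor:cut} with $a=(b+c)/2$ and $\epsilon=1/8$. The triangles $E''_t[-1]\to E'_t\to E_t$ and $E_t\to E''_t\to E'_t[1]$ show that
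\[
E'_t\in\cP([a-\tfrac18,c]),\qquad E''_t\in\cP([b,a+\tfrac18]).
\]
An interval of length $L$ has been replaced by two intervals of length $L/2+1/8$. After finitely many such steps, $E$ is an iterated extension of families $E_1,\dots,E_r$, where the fibers of each $E_j$ have phases in an interval of length at most $1/2$. Then $m(E_{j,t})\le\sqrt2\,|Z(E_{j,t})|$, and the right side is independent of $t$. By Lemma~\ref{lem:mass}, $m(E_t)$ is bounded.

\medskip
\noindent\emph{Construction of the filtration.}
By the support property, the HN factors of all the $E_t$ have only finitely many classes. Their phases lie in $[b,c]$, so they form a finite set $\Phi$. We use induction on the size of $\Phi$. If $\Phi$ is empty then $E=0$. If $\Phi$ has one element, then every fiber is semistable of the same phase and the same non-zero class.

Otherwise, choose an interval $[a-\epsilon,a+\epsilon]$, with $0<\epsilon\le1/2$, strictly between two consecutive elements of $\Phi$. By Lemma~\ref{lem:gap}, the triangle given by Corollary~\ref{cor:cut} has $E'_t=(E_t)_{>a}$ and $E''_t=(E_t)_{\le a}$ for all $t$. By induction, $E'$ and $E''$ have relative HN filtrations. The filtration of $E'$, followed by the pullback to $E$ of the filtration of $E''$, is a relative HN filtration of $E$.
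\end{proof}

Noetherian induction and generic smoothness give the following.

\begin{cor}\label{cor:finite}
For any family $E$ over $T$, there is a finite partition of $T$ into smooth integral affine locally closed subschemes $T_j$ such that each $E|_{T_j}$ has a relative HN filtration. \qed
\end{cor}

\subsection{Specialization}

\begin{prop}\label{prop:curve}
Let $E$ be a family over a smooth connected affine curve $C$, and let $o\in C$. Suppose that $E_t$ has type $\tau$ for every $t\ne o$. Then $h_{E_o}\ge h_\tau$ and $m(E_o)\ge m(\tau)$. If $m(E_o)=m(\tau)$, then $E$ has a relative HN filtration of type $\tau$ over all of $C$.
\end{prop}

\begin{proof}
Let $a$ be a real number that is not a phase of $\tau$ or of $E_o$. Define
\[
\delta_a=v\bigl((E_o)_{>a}\bigr)-v\bigl((E_t)_{>a}\bigr)\in\Lambda\qquad(t\ne o).
\]
Choose $\epsilon$ so that $[a-\epsilon,a+\epsilon]$ contains none of these phases. Let $U$ be as in Lemma~\ref{lem:approx}, let $W\in U$ take values in $\bQ[i]$, and consider the corresponding $t$-structure, with heart $\cA$. For every $s\in C$, the truncation of $E_s$ in degrees $\le0$ is $(E_s)_{>a}$.

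\medskip
\noindent\emph{The class $\delta_a$ is effective.}
Let $E'\to E\to E''$ be the truncation triangle of the family, with $E'$ in degrees $\le0$ and $E''$ in degrees $\ge1$. The residue field at $s$ has a projective resolution of length one. Hence $E'_s\in\cC^{\le0}$ and $E''_s\in\cC^{\ge0}$. Put $N_s=H^0(E''_s)\in\cA$. The long exact sequence gives $H^p(E'_s)=H^p(E_s)$ for $p<0$, and an exact sequence
\[
0\to H^0(E'_s)\to H^0(E_s)\to N_s\to0 .
\]
Therefore
\begin{equation}\label{eq:class}
v\bigl((E_s)_{>a}\bigr)=v(E'_s)+v(N_s),
\end{equation}
and $E'_s=(E_s)_{>a}$ whenever $N_s=0$.

The class $v(E'_s)$ is independent of $s$. By Lemma~\ref{lem:one} applied over $C\setminus\{o\}$, we have $N_s=0$ for some $s\ne o$. So \eqref{eq:class} gives $v(N_t)=0$ for all $t\ne o$, and $v(N_o)=\delta_a$. Since $W$ is a stability function on $\cA$, it follows that $N_t=0$ for $t\neq o$, and that
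\begin{equation}\label{eq:positive}
\Im W(\delta_a)\ge0 .
\end{equation}

The class $\delta_a$ does not depend on $W$. By density, \eqref{eq:positive} holds for every $W\in U$. At $W=e^{-i\pi a}Z$ it says that $h_{E_o}(a)\ge h_\tau(a)$. By continuity this inequality holds for all $a$, and Lemma~\ref{lem:integral} gives $m(E_o)\ge m(\tau)$.

\medskip
\noindent\emph{The case of equality.}
If the masses agree, then $h_{E_o}=h_\tau$ by Lemma~\ref{lem:integral}. So the real linear function $W\mapsto\Im W(\delta_a)$ is non-negative on the open set $U$ and vanishes at a point of $U$. It must be identically zero, which means that $\delta_a=0$.

This holds for all but finitely many $a$. Semistable objects have non-zero class, so $E_o$ has type $\tau$. Moreover $v(N_o)=0$ implies $N_o=0$. Thus $E'_s=(E_s)_{>a}$ and $E''_s=(E_s)_{\le a}$ for every $s\in C$. If $\tau$ has at most one phase there is nothing more to prove. Otherwise, take $a$ between two of its phases. Then $E'$ and $E''$ are families of constant and shorter type. By induction they have relative HN filtrations over $C$, and these combine to give one for $E$.
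\end{proof}

\begin{cor}\label{cor:open}
Let $E$ be a family over $T$.
\begin{enumerate}
\item If $t$ lies in the closure of the set of points of type $\tau$, then $E_t$ has type $\tau$ or a type $\tau'>\tau$.
\item The condition $m(E_t)\le c$ is open.
\item The condition that $E_t$ is semistable of phase $\phi$ and class $\lambda$ is open.
\end{enumerate}
\end{cor}

\begin{proof}
The points of type $\tau$ form a constructible set by Corollary~\ref{cor:finite}. So in (1) there is a map from a smooth pointed curve $(C,o)\to(T,t)$ that sends $C\setminus\{o\}$ into this set, and Proposition~\ref{prop:curve} applies. Since only finitely many types occur, (2) follows from (1) and Lemma~\ref{lem:integral}.

For (3), we may assume that $Z(\lambda)\in\bR_{>0}e^{i\pi\phi}$. The condition is then the conjunction of the three open conditions $v(E_t)=\lambda$, $m(E_t)\le|Z(\lambda)|$ and $E_t\in\cP((\phi-1,\phi+1))$.
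\end{proof}

\section{Construction of the $\Theta$-stratification}\label{s:strat}

Corollaries~\ref{cor:finite} and~\ref{cor:open} prove part (1) of Theorem~\ref{thm:A} and the statement about closures in part (2). In this section we construct the strata, complete the proof, and give some applications.

\subsection{Filtered points of $\cM$}

Let $\Fl_n$ be the derived stack of diagrams $0=F_0\to F_1\to\dots\to F_n$ in $\cC_R$. It is the stack of perfect modules over the tensor product of $B$ with the path algebra of the $A_n$ quiver. This algebra is smooth and proper, so (T2) applies to $\Fl_n$. For a type $\tau$ of length $n$, Corollary~\ref{cor:open}(3) shows that the HN filtrations of type $\tau$ form an open substack $\fS_\tau\subset\Fl_n$.

The Rees construction \cite{Mo}, \cite[\S6.3]{HL} identifies a perfect complex on $\Theta_R$ with a diagram $\cdots\to G_{w+1}\to G_w\to\cdots$ of perfect $R$-complexes that is zero for $w\gg0$ and constant for $w\ll0$. By (T1), an $R$-point of $\Filt(\cM)$ is a diagram of the same kind in $\cC_R$. Its value at $1$ is the colimit, and its value at $0$ is the sum of the cones $\gr_w=G_w/G_{w+1}$.

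The locus where $\gr_w=0$ for all $w\notin\{1,\dots,n\}$ is an open substack of $\Filt(\cM)$ isomorphic to $\Fl_n$. In this way we regard each $\fS_\tau$ as an open substack of $\Filt(\cM)$. Any other choice of strictly decreasing integer weights would serve equally well.

An open substack of $\Theta_R$ that contains the origin is all of $\Theta_R$. Since mass is additive on direct sums, $\Filt(\cM_{\le c})$ is therefore the open substack of $\Filt(\cM)$ on which
\begin{equation}\label{eq:filt}
\sum_w m(\gr_w)\le c .
\end{equation}

\begin{lem}\label{lem:mono}
The classical truncation of $\fS_\tau\to\cM$ is a monomorphism.
\end{lem}

\begin{proof}
Both stacks are locally of finite presentation, so it suffices to consider $F_\bullet,F'_\bullet\in\fS_\tau(R)$ with $R$ finitely generated. We show that the restriction map
\begin{equation}\label{eq:restrict}
\RHom(F_\bullet,F'_\bullet)\to\RHom(F_n,F'_n)
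\end{equation}
is an isomorphism on cohomology in degrees $\le0$. Forgetting the filtration then induces equivalences of mapping spaces, which proves the lemma.

The diagram $F_\bullet$ is an iterated extension of the diagrams $D_j$ that are zero before position $j$ and equal to $A_j=F_j/F_{j-1}$ from position $j$ on. We have $\RHom(D_j,F'_\bullet)=\RHom(A_j,F'_j)$. Hence the cone of \eqref{eq:restrict} is an iterated extension of the perfect complexes $\RHom(A_j,F'_n/F'_j)$. At every point, $A_j$ has phase $\phi_j$ and $F'_n/F'_j$ lies in $\cP(<\phi_j)$. So the fibers of these complexes have cohomology only in degrees $\ge1$. Locally they are therefore complexes of free modules in degrees $\ge1$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Fix a type $\tau$ and put $c=m(\tau)$.

\medskip
\noindent\emph{The map $\fS_\tau\to\cM_{\le c}$ is a closed immersion.}
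Let $T\to\cM_{\le c}$ be a map from an affine scheme of finite type, given by a family $E$. Let $Y$ be the classical truncation of $T\times_\cM\fS_\tau$. We must show that $Y\to T$ is a closed immersion.

By Lemma~\ref{lem:mono}, $Y$ is a subsheaf of $T$. If $V\to Y$ is a smooth atlas, then $V\times_YV=V\times_TV$ is a scheme. So $Y$ is the quotient of a scheme by a smooth equivalence relation, and is an algebraic space. It is separated and locally quasi-finite over $T$, and hence is a scheme, locally of finite type over $k$.

Take a partition $\{T_j\}$ as in Corollary~\ref{cor:finite}. The finitely many $T_j$ of type $\tau$ map to $Y$. Since $Y$ is separated, these maps are quasi-compact, so the union of their images is locally constructible. It contains every closed point, so it is all of $Y$. Thus $Y$ is of finite type.

By Zariski's main theorem, $Y$ is a dense open subscheme of a scheme $\overline Y$ finite over $T$. Suppose that $Y\ne\overline Y$. Then there is a smooth pointed affine curve $(C,o)\to\overline Y$ that sends $C\setminus\{o\}$ into $Y$ and sends $o$ outside $Y$. The family $E|_C$ has type $\tau$ away from $o$, and $m(E_o)\le c$. By Proposition~\ref{prop:curve}, it has a relative HN filtration of type $\tau$. This gives a map $C\to Y$ over $T$. As $Y\to T$ is a monomorphism, this map agrees with $C\to\overline Y$ away from $o$, and hence everywhere. This is a contradiction. So $Y\to T$ is a finite monomorphism, that is, a closed immersion.

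This proves (2). The $\fS_\tau$ with $m(\tau)=c$ have disjoint images, and only finitely many of them meet any given family. Hence $\ev_1:\fS_c\to\cM_{\le c}$ is a closed immersion. Its image is the set of objects of mass $c$, so its complement is $\bigcup_{c'<c}\cM_{\le c'}$.

\medskip
\noindent\emph{The substack $\fS_c\subset\Filt(\cM_{\le c})$ is open and closed.}
It is open by construction. To see that it is closed, it suffices to treat each $\fS_\tau$ separately, again by local finiteness. Consider a map from a smooth pointed affine curve $(C,o)$ to $\Filt(\cM_{\le c})$ that sends $C\setminus\{o\}$ into $\fS_\tau$. For each $w$, the family $\gr_w$ has constant type away from $o$, where its fibers are semistable or zero. Proposition~\ref{prop:curve} and \eqref{eq:filt} give, for $t\ne o$,
\[
c\ \ge\ \sum_w m(\gr_{w,o})\ \ge\ \sum_w m(\gr_{w,t})\ =\ c ,
\]
where the middle inequality holds term by term. So the mass of each $\gr_w$ is constant. By Proposition~\ref{prop:curve}, its type is constant too. Hence $o$ maps to $\fS_\tau$.

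Thus $\fS_c$ is a $\Theta$-stratum in $\cM_{\le c}$. The substacks $\cM_{\le c}$, for $c$ in the well-ordered set $\Gamma$ of masses, cover $\cM$. This proves (3). \qed

\subsection{Applications}

\begin{cor}\label{cor:heart}
For every interval $I\subset\bR$, the objects of $\cP(I)$ form an open substack $\cM_I\subset\cM$, and the HN types give a $\Theta$-stratification of $\cM_I$. This applies to the heart, $I=(0,1]$, and to its torsion-free part, $I=(0,1)$.
\end{cor}

\begin{proof}
Only finitely many phases occur in a given family. For that family we may therefore replace $I$ by a slightly larger open interval, and openness follows from Corollary~\ref{cor:phases}. An object has the same type as the sum of its HN factors. So each $\fS_\tau$ is either contained in $\Filt(\cM_I)$ or disjoint from it, according to whether its image is contained in $\cM_I$ or disjoint from it. Hence the stratification restricts to $\cM_I$.
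\end{proof}

The next statement extends Nitsure's theorem \cite{Ni} to complexes.

\begin{cor}\label{cor:schematic}
Let $E$ be a family of objects of $\cC$ over a $k$-scheme $T$ of finite type. There is a finite partition of $T$ into locally closed subschemes $T_\tau$ such that a morphism $T'\to T$ of finite type factors through $T_\tau$ if and only if $E_{T'}$ has a relative HN filtration of type $\tau$. This filtration is unique. If $T$ is reduced and connected and $m(E_t)$ is constant, then $E$ has a relative HN filtration over $T$.
\end{cor}

\begin{proof}
Take $T_\tau$ to be the classical truncation of $T\times_\cM\fS_\tau$. If the mass is constant, then the $T_\tau$ are finitely many disjoint closed subschemes that cover $T$. If $T$ is also reduced and connected, one of them equals $T$.
\end{proof}

Finally, Theorem~\ref{thm:A} has an easy converse: the vanishing of morphisms in Bridgeland's axioms is forced by the geometry of the strata.

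\begin{prop}
Let $\cQ(\phi)\subset\cC$, for $\phi\in\bR$, be strictly full additive subcategories with $\cQ(\phi+1)=\cQ(\phi)[1]$. Suppose that the non-zero objects of each $\cQ(\phi)$ form an open substack of $\cM$. For $\phi_1>\dots>\phi_n$, let $\fS_{\phi_\bullet}\subset\Fl_n$ be the open substack on which $0\ne F_j/F_{j-1}\in\cQ(\phi_j)$ for all $j$. If the maps $\fS_{\phi_\bullet}\to\cM$ are monomorphisms on classical truncations and jointly surjective on $k$-points, then $\cQ$ is a slicing.
\end{prop}

\begin{proof}
Surjectivity is the existence of HN filtrations. Let $A\in\cQ(\phi_1)$ and $A'\in\cQ(\phi_2)$ be non-zero, with $\phi_1>\phi_2$, and let $u\in\Hom(A,A')$. The filtration $0\to A\to A\oplus A'$ is a point of $\fS_{\phi_1,\phi_2}$. Since $\fS_{\phi_1,\phi_2}\to\cM$ is a monomorphism on classical truncations, the automorphism $\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$ of $A\oplus A'$ preserves this filtration. Hence $u=0$.
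\end{proof}

\end{document}
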